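# Optimal large deviations for zeros of holomorphic sections vanishing along subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coman, Marinescu and Nguyên proved that the zero divisor of a random section of $L^p$ vanishing along prescribed subvarieties is within $O(\lambda/p)$ of equilibrium, outside an event of probability $cp^ne^{-\lambda/c}$. We replace this bound by $e^{-\lambda^{n+1}}$, which is optimal, and prove it for common zeros in every codimension. For divisors we also prove a full large deviation principle and find the exact exponential rate of hole probabilities.

## 1. Introduction

### Setting

Let $X,L,\Sigma,\tau$ satisfy assumptions (A)–(D) of [CMN]. Thus $X$ is a compact irreducible normal complex space of dimension $n$, $L$ is a line bundle, the $\Sigma_j\not\subset X_{\rm sing}$ are finitely many distinct irreducible proper analytic subsets, and $\tau_j>0$. We allow $\Sigma=\emptyset$. Put
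$$H_p=\{s\in H^0(X,L^p):\ \operatorname{ord}_{\Sigma_j}s\ge p\tau_j\text{ for all }j\},\qquad d_p=\dim H_p=O(p^n).$$
We assume that $(L,\Sigma,\tau)$ is big, that is, $\limsup p^{-n}d_p>0$.

Let $h=h_0e^{-2\varphi}$ be a metric on $L$, with $h_0$ smooth and $\varphi$ bounded and Borel. Let $\omega_X$ be a Hermitian form, not necessarily Kähler. Set $\|s\|^2=\int|s|^2_{h^p}\,d\mu$, where $\mu=\omega_X^n/n!$. Random sections are independent standard complex Gaussians in $H_p$. Their zeros have the same law as under the Fubini–Study measure on $\mathbb PH_p$.

By [CMN, Proposition 1.4, Corollary 3.4, Theorem 1.3] and Moishezon's theorem, there are a projective manifold $M$, a modification $\pi:M\to X$ and distinct prime divisors $D_j$ such that
$$H_p=\{s\in H^0(M,L^p):\operatorname{ord}_{D_j}s\ge p\tau_j\}$$
and $L-D$ is big, where $D=\sum\tau_jD_j$. We work on $M$ and omit $\pi^*$. Statements on $X$ follow by applying $\pi_*$.

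Fix a very ample bundle $A$ with a smooth metric of curvature $\omega>0$. Pointwise norms without subscript refer to fixed smooth metrics, and $dd^c=\frac i\pi\partial\bar\partial$. Normalize the canonical sections by $|s_{D_j}|\le1$, and put
$$\ell=\sum\tau_j\log|s_{D_j}|,\qquad \theta=c_1(L,h_0)-[D]+dd^c\ell,\qquad \theta_v=\theta+dd^cv .$$
The form $\theta$ is smooth. Define
$$u=\sup\{v\in\mathrm{PSH}(\theta):v+\ell\le\varphi\text{ a.e.}\},\qquad T_{\rm eq}=\theta_u+[D].$$
By Choquet's lemma $u$ belongs to the family that defines it. It has minimal singularities because $\varphi-\ell$ is bounded below. For continuous $h$, $\pi_*T_{\rm eq}$ is the equilibrium current of [CMN].

Since bigness is an open condition, there are $q\ge1$ and sections
$$0\ne b\in H^0(M,L^q\otimes A^{-1}),\qquad \operatorname{ord}_{D_j}b\ge q\tau_j+1\ \text{ for all } j. \tag{1}$$
Let $\Omega$ be the union of the Zariski open sets $\Omega_b=\{b\ne0\}$ over all such $q,b$. If $X$ is smooth, $L$ is ample and $\Sigma=\emptyset$, we have $\Omega=M=X$.

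Write $Z(s_1,\dots,s_k)$ for the common zero set in $\Omega$. For $1\le k\le n$ define
$$(S_p,S_{\rm eq})=\begin{cases}\big(p^{-1}[s_1=0],\ T_{\rm eq}\big),&k=1,\\[2pt] \big(p^{-k}[Z(s_1,\dots,s_k)],\ \langle\theta_u^k\rangle\big),&k\ge2,\end{cases}$$
where $\langle\cdot\rangle$ is the non-pluripolar product. For compact $K$, put
$$\|S\|_K=\sup\{|\langle S,\phi\rangle|:\operatorname{supp}\phi\subset K,\ \|\phi\|_{C^2}\le1\}.$$

### Previous results

For $k=1$, $X$ Kähler and $h$ Hölder, [CMN, Theorem 1.10] bounds the probability of a deviation $c\lambda/p$ by $cp^ne^{-\lambda/c}$, for $\lambda\gtrsim\log p$. For continuous $h$ it gives almost sure convergence. Problem 1.7 of that paper asks about bounded $h$. Tail bounds of the same exponential type, some in higher codimension, appear in [DS, DMM, CMN16]; see the survey [MV]. For $\Sigma=\emptyset$, equidistribution has been extended to non-Kähler spaces [BCMN] and to general coefficient laws [BCMN, BaBo].

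Shiffman, Zelditch and Zrebiec [SZZ] proved the bound $e^{-c_\varepsilon p^{n+1}}$ for deviations of fixed size $\varepsilon$, for one section and a smooth positively curved metric. Noncompact versions are in [DLM]. The paper [SZZ] poses two questions:

- Do such bounds hold for simultaneous zeros?
- Does the hole probability have an exact decay rate?

On curves, large deviation principles are due to Zeitouni and Zelditch [ZZ, Ze], and exact hole asymptotics to Wu and Xie [WX], who point out that their method does not extend to higher dimension. Zhu [Zh] treated polydiscs for $SU(n+1)$ polynomials.

### New results

**Theorem A.** *Let $1\le k\le n$.*

*(a) Suppose $h$ is Hölder continuous. Let $K\subset\Omega$ be compact; for $k=1$ we may take $K=M$. There is $C$ such that for all large $p$ and all $\lambda\ge\log p$,*
$$\mathbb P\big(\|S_p-S_{\rm eq}\|_K>C\lambda/p\big)\le e^{-\lambda^{n+1}}.$$

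*(b) Suppose only that $h$ is bounded. For every weak neighbourhood $\mathcal U$ of $S_{\rm eq}$ among currents on $M$, there is $c>0$ such that $\mathbb P(S_p\notin\mathcal U)\le e^{-cp^{n+1}}$ for large $p$. In particular $S_p\to S_{\rm eq}$ almost surely.*

Part (b) proves the equidistribution asked for in [CMN, Problem 1.7]. It also answers the first question of [SZZ]. Indeed, if $\partial U$ is null for $S_{\rm eq}$, then $S\mapsto\int_US\wedge\omega^{n-k}$ is continuous at $S_{\rm eq}$ on positive currents, so (b) applies to volumes and point counts in $U$.

**Corollary B.** *If $U$ is a sufficiently small neighbourhood of a point of $\Omega\cap\operatorname{supp}S_{\rm eq}$, then for large $p$*
$$e^{-Cp^{n+1}}\le\mathbb P\big(Z(s_1,\dots,s_k)\cap U=\emptyset\big)\le e^{-cp^{n+1}}.$$

Such points always exist, since $\theta_u^n\neq0$ on $\Omega$. So the exponent $n+1$ cannot be increased, for any data and any $k$. Section 5 also gives an example with $k=1$ where (a) is sharp, up to constants, throughout the range $\log p\le\lambda\le cp$.

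For $v\in\mathrm{PSH}(\theta)$ with minimal singularities, let
$$\mathcal E(v)=\frac1{n+1}\sum_{j=0}^n\int(v-u)\,\langle\theta_v^j\wedge\theta_u^{n-j}\rangle ,$$
and extend $\mathcal E$ to $\mathrm{PSH}(\theta)$ by decreasing limits. Let $\mathcal T$ be the compact space of closed currents $T\ge[D]$ in $c_1(L)$. Write $T=\theta_{v_T}+[D]$ with $\sup(v_T+\ell-\varphi)=0$.

**Theorem C.** *If $h$ is continuous, then $p^{-1}[s=0]$ satisfies a large deviation principle on $\mathcal T$ with speed $p^{n+1}$ and good rate function*
$$I(T)=-\tfrac2{n!}\,\mathcal E(v_T),$$
*which vanishes only at $T_{\rm eq}$. That is, $p^{-n-1}\log\mathbb P(p^{-1}[s=0]\in\mathcal A)$ has upper limit at most $-\inf_{\mathcal A}I$ for closed $\mathcal A$, and lower limit at least $-\inf_{\mathcal A}I$ for open $\mathcal A$.*

**Theorem D.** *Let $X$ be smooth, $L$ ample, $\Sigma=\emptyset$ and $h$ continuous. Let $U$ be a convex domain, relatively compact in a coordinate chart. Assume that $\overline U$ is a holomorphically convex subset of $Y=\{s_0\ne0\}$ for some $q\ge1$ and $s_0\in H^0(X,L^q)$. Then*
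$$\lim_{p\to\infty}p^{-n-1}\log\mathbb P(s\text{ has no zero in }U)=-\min\{I(T):T|_U=0\}.$$

The hypothesis holds for all sufficiently small coordinate balls, and for all bounded convex domains in $\mathbb C^n\subset\mathbb P^n$. This answers the second question of [SZZ] for these domains.

To my knowledge, Theorem A for $k\ge2$, and Theorems C and D for $n\ge2$ (apart from Zhu's case), are new even for smooth positive metrics and $\Sigma=\emptyset$. We do not determine a rate function for $k\ge2$.

## 2. Preliminaries

Throughout, $p$ is large, and $C,c$ denote positive constants independent of $p$ and of the parameter $m$ below. For continuous $g$, let $Pg$ be the largest $\theta$-psh function below $g$. We use the following known results.

**(F1)** [BEGZ, §1] For potentials that are locally bounded off an analytic set, the non-pluripolar product is the Bedford–Taylor product extended by zero, and it is closed. The mass $\int\langle\theta_{v_1}\wedge\dots\wedge\theta_{v_k}\rangle\wedge\omega^{n-k}$ takes its maximal value whenever all $v_j$ have minimal singularities. For $k=n$ this value is $\mathsf V=\operatorname{vol}(L-D)>0$. Integration by parts is valid for globally bounded differences of quasi-psh functions that are locally bounded off an analytic set.

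**(F2)** [DT] For smooth $g$, $\langle\theta_{Pg}^n\rangle=\mathbf 1_{\{Pg=g\}}\theta_g^n$.

**(F3)** [BEGZ, §2; BB; BBGZ, §4] The energy $\mathcal E$ is increasing, upper semicontinuous in $L^1$, and continuous along decreasing sequences. It satisfies $\mathcal E(v+c)=\mathcal E(v)+c\mathsf V$. For continuous $g,g'$,
$$\tfrac d{dt}\mathcal E(P(g+tg'))=\int g'\,\langle\theta^n_{P(g+tg')}\rangle .$$
If $v$ has minimal singularities, $w\le v$ and $w\neq v$, then $\mathcal E(w)<\mathcal E(v)$. Indeed, for $w'=\max(w,v-1)$ we have $\mathcal E(v)-\mathcal E(w')\ge\frac1{n+1}\int(v-w')\langle\theta_{w'}^n\rangle$, which is positive by the domination principle.

**(F4)** (Chern–Levine–Nirenberg, Bedford–Taylor; see [GZ].) On a compact subset of a ball, mixed Monge–Ampère measures $\nu$ of uniformly bounded psh functions satisfy $\nu\le C\,\mathrm{Cap}$, and $\int|w|\,d\nu\le C\|w\|_{L^1}$ for psh $w$. A decreasing sequence of psh functions with bounded limit converges in capacity.

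**(F5)** (Ohsawa–Takegoshi and Hörmander; see [CM, proof of Theorem 5.1].) There is $a_0\in\mathbb N$ with the following property. If a line bundle on $M$ has a singular metric of curvature at least $a_0\omega$, finite at $x$, then it has a section with $s(x)\ne0$ and $\int|s|^2\omega^n\le a_0|s(x)|^2$ in that metric.

**(F6)** [CMN, Theorem 4.3] Let $W$ be the function $u+\ell$ for the weight $\varphi=0$. Let $B$ be the union of the $D_j$ and the non-ample locus of $\{\theta\}$. For some $\gamma>0$,
$$|W(x)-W(y)|\le C\,d(x,y)^\gamma\min\{1,d(x,B),d(y,B)\}^{-C}.$$
Note that $|W-u-\ell|\le\sup|\varphi|$ off $B$, and that $B\subset\{b=0\}$ for every $b$ in (1).

Fix $b$ as in (1), scaled so that $\psi=\log|b|\le-1$. Since $\psi/q-\ell$ is $\theta$-psh, $u$ is locally bounded on $\Omega_b$. For $0\neq s\in H_p$ put
$$u_s=\tfrac1p\log|s|-\ell\in\mathrm{PSH}(\theta),\qquad u_p=\sup_{\|s\|=1}u_s\in\mathrm{PSH}(\theta).$$
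Then $p^{-1}[s=0]=\theta_{u_s}+[D]$. The next lemma adapts the estimates of [CMN, §5].

**Lemma 1.** *On $\Omega_b$ we have $u+C\psi/p\le u_p\le u+C$, and $(\sup_{j\ge p}u_j)^*$ decreases to $u$. Moreover $u_p\le u+o(1)$ uniformly if $h$ is continuous, and $u_p\le u+C\log p/p$ if $h$ is Hölder.*

*Proof.* Apply (F5) at $x\in\Omega_b$ to the metric $h_0^pe^{-2\Psi}$, where
$$\Psi=(p-a_0q)(u+\ell)+a_0\psi .$$
The Lelong number of $\Psi$ along $D_j$ is at least $p\tau_j+1$, so the resulting section lies in $H_p$. Since $\Psi\le p\varphi+C$ a.e., we get $\|s\|\le C|s(x)|e^{-\Psi(x)}$. As $u+\ell$ is bounded above, this gives the lower bound.

The density $\rho$ of $\mu$ locally dominates the squared modulus of a nonzero Jacobian minor of $\pi$. So $\rho^{-\gamma}$ is integrable for some $\gamma>0$. For holomorphic $F$, write $\log|F|^2=\log(|F|^2\rho)+\gamma^{-1}\log\rho^{-\gamma}$. The submean and Jensen inequalities give
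$$|F(x)|^2\le Cr^{-C}\int_{B(x,r)}|F|^2\rho. \tag{2}$$
Thus $\|s\|=1$ implies, for small $r$,
$$u_s+\ell\le\varphi+\sup_{d(x,y)\le Cr}|\varphi(x)-\varphi(y)|+Cr+\tfrac Cp\log\tfrac1r .$$
The three upper bounds follow from the definition of $u$. In the Hölder case take for $r$ a negative power of $p$.

Finally, $\int e^{2p(u_p+\ell-\varphi)}d\mu=d_p$, so $\sum_pp^{-n-2}e^{2p(u_p+\ell-\varphi)}<\infty$ a.e. Hence $\limsup u_p+\ell\le\varphi$ a.e. The decreasing limit in the statement is therefore at most $u$. It is at least $u$ by the lower bound. ∎

Finitely many $\Omega_b$ cover $\Omega$, so $H_p$ has no base points in $\Omega$ for $p\ge p_0$.

**Lemma 2.** *Let $1\le m\le p/(2q)$ and $x\in\Omega_b$. There is $t\in H^0(L^p\otimes A^{-m})$ such that $tg\in H_p$ and $\|tg\|\le\sup|g|$ for all $g\in H^0(A^m)$, and*
$$\log|t(x)|\ge p(u+\ell)(x)+Cm\psi(x).$$

*Proof.* Let $t'\in H_{p-qm}$ be a unit vector attaining $u_{p-qm}(x)$. Take $t=e^{-qm\sup|\varphi|}\,t'b^m$ and apply Lemma 1. ∎

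We need two standard facts about random intersections. First, for Lebesgue-almost every $(s_1,\dots,s_k)$, the intersection in $\Omega$ is transverse and
$$p^{-k}\int_{Z(s_1,\dots,s_k)}\omega^{n-k}\le\int_\Omega\theta_{u_p}^k\wedge\omega^{n-k}\le\int\langle\theta_u^k\rangle\wedge\omega^{n-k}. \tag{3}$$
To see this, resolve the base ideal of $H_p$. The form $p\theta_{u_p}|_\Omega$ extends to the Fubini–Study form of the free part of the system. Bertini's theorem gives transversality and the first inequality, and (F1) gives the second.

Second, let $s_1,\dots,s_k$ be independent nondegenerate Gaussian vectors in $H_p$, not necessarily centred. The functions $\mathbb Eu_{s_j}$ are smooth on $\Omega$, because $z\mapsto\mathbb E\log|z+\xi|$ is smooth for a standard Gaussian $\xi$. If $Y$ is $\Omega$ or a transverse intersection as above, then on $\Omega$
$$p^{-k}\,\mathbb E[Y\cap Z(s_1,\dots,s_k)]=[Y]\wedge\theta_{\mathbb Eu_{s_1}}\wedge\dots\wedge\theta_{\mathbb Eu_{s_k}}. \tag{4}$$
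This follows from the Poincaré–Lelong formula and Fubini's theorem, one section at a time.

Call $s$ *tame* if $\|s\|\le p^{n+2}$. Since $\mathbb Ee^{\|s\|^2/2}=2^{d_p}$, a standard Gaussian is tame outside an event of probability $e^{-p^{n+2}}$.

In Sections 3–5, $m$ is an integer with $\log p\le m\le p/(6q)$, and
$$N=\dim H^0(A^m)\asymp m^n .$$
We will use repeatedly that any set of fewer than $N$ points lies in the zero set of some $g\in H^0(A^m)$ with $\sup|g|=1$.

## 3. A sampling inequality

The method of [SZZ] uses almost independent values of $s$, obtained from off-diagonal Bergman kernel asymptotics. These asymptotics are unavailable here. We use conditional variances instead.

**Proposition 3.** *Let $\Gamma\ge1$. Let $\nu$ be a probability measure such that $\int(-w)\,d\nu\le\Gamma$ for all $w\in\mathrm{PSH}(\omega)$ with $\sup w=0$. Then, with $C$ independent of $\nu$,*
$$\mathbb P\Big(\int(u-u_s)\,d\nu>C\Gamma\frac mp\Big)\le e^{-mN}.$$

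*Proof.* The hypothesis gives $\int(-\psi)\,d\nu\le C\Gamma$, so $\nu$ is carried by $\Omega_b$. Fix $x_1,\dots,x_N\in\Omega_b$. In unit frames, the variables $\xi_i=s(x_i)e^{-p(u+\ell)(x_i)}$ are jointly Gaussian, and $|\xi_i|=e^{p(u_s-u)(x_i)}$. The conditional standard deviation of $\xi_i$ given $\xi_1,\dots,\xi_{i-1}$ is
$$\sigma_i=\sup\{|f(x_i)|e^{-p(u+\ell)(x_i)}:\ f\in H_p,\ \|f\|\le1,\ f(x_1)=\dots=f(x_{i-1})=0\}\le e^{Cp}.$$

Choose $g\in H^0(A^m)$ with $\sup|g|=1$ vanishing at $x_1,\dots,x_{i-1}$. This choice does not depend on $x_i$. Lemma 2 gives
$$\log\sigma_i\ge Cm\psi(x_i)+\log|g(x_i)|.$$
Since $m^{-1}\log|g|$ is $\omega$-psh, it follows that
$$\int\log\sigma_i\,d\nu(x_i)\ge-C\Gamma m. \tag{5}$$

A standard complex Gaussian $\xi$ has density at most $1/\pi$, so $\mathbb E|z+\xi|^{-1}\le3$ for all $z\in\mathbb C$. Successive conditioning gives
$$\mathbb E\prod_{i=1}^N\frac{\sigma_i}{|\xi_i|}\le3^N$$
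for $\nu^{\otimes N}$-almost every configuration. Integrate against $\nu^{\otimes N}$, and apply Fubini's theorem, Jensen's inequality and (5):
$$\mathbb E\exp\Big(Np\int(u-u_s)\,d\nu\Big)\le3^Ne^{C\Gamma mN}.$$
Markov's inequality finishes the proof. ∎

This suffices for $k=1$. For $k\ge2$ we cannot take for $\nu$ the volume measure of $Z(s_1,\dots,s_{k-1})$, because it lives on a pluripolar set. We will apply Proposition 3 to smoothed zero currents. The next section shows that smoothing has little effect.

## 4. Stability of common zeros

Fix $a>0$. For $1\le j\le n$, let $\|\cdot\|_j$ be a Hermitian norm on $H_p$ with
$$e^{-ap}\|\cdot\|\le\|\cdot\|_j\le e^{ap}\|\cdot\|. \tag{6}$$
Let $s_j,t_j$ be independent standard Gaussians for $\|\cdot\|_j$. Tameness of $s_j$ and $t_j$ refers to this norm. Write $\mathbf s=(s_1,\dots,s_n)$ and $\mathbf t=(t_1,\dots,t_n)$. For $0<\delta<1$ define the $\theta$-psh functions
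$$v_j=\mathbb E_{t_j}u_{s_j+\delta t_j}=\mathbb E_{t_j}\max(u_{s_j},u_{\delta t_j}).$$
The second equality follows by averaging over the phase of $t_j$.

When $\|\cdot\|_j=\|\cdot\|$, the variable $u_{t_j}(x)$ has the law of $u_p(x)+p^{-1}\log|\xi|$. For tame $s_j$ this gives
$$\max\Big(u_{s_j},\ u_p+\frac{\log\delta-C}p\Big)\le v_j\le u_p+C\frac{\log p}p. \tag{7}$$
For general norms satisfying (6), the same holds up to the additive constant $a$.

**Proposition 4.** *There are constants $a'$ and $C$, depending on $a$, such that for $\delta=e^{-a'p}$ the following holds outside an event of probability $2e^{-pN}$:*
$$\Delta(\mathbf s):=\sup_{\|\phi\|_{C^1(M)}\le1}\Big|\int_{\Omega_b}\phi\,\big(p^{-n}[Z(\mathbf s)]-\theta_{v_1}\wedge\dots\wedge\theta_{v_n}\big)\Big|\le C\frac mp .$$

*Proof.* **Step 1: local normalization.** Partition $M$ into finitely many Borel pieces, each relatively compact in a chart where $L$ and $A$ are trivialized. At each point we use the chart of its piece. Let $\Omega'=\{\psi>-p/m\}$. For $x\in\Omega'$, let $F^s_x$ be the local holomorphic function representing $e^{-pW(x)}s$.

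Points of $\Omega'$ have distance at least $ce^{-p}$ from $\{b=0\}$. By (F6), $|W-W(x)|\le1$ on a ball $B(x,e^{-Cp})\subset\Omega_b$. By Lemma 1, $|F_x^s|\le e^{Cp}\|s\|$ there. Cauchy's estimates now give a number $Q=e^{c_1p}$, with $c_1\ge2$, such that on $B(x,1/Q)\subset\Omega_b$
$$|W-W(x)|\le1,\qquad\|F_x^s\|_{C^2}\le Q\|s\|,\qquad \|F_x^{\mathbf s}\|_{C^2}\le Q\ \text{ for tame }\mathbf s. \tag{8}$$
Here $F_x^{\mathbf s}=(F_x^{s_1},\dots,F_x^{s_n})$.

Put $r=Q^{-\kappa}$ and $\delta=r^5$, where the constant $\kappa\ge4$ is chosen in Step 2. Write $\mathrm{sv}$ for the smallest singular value of a matrix. Call $x\in\Omega'$ *degenerate* if
$$|F_x^{\mathbf s}(x)|\le r\quad\text{and}\quad\mathrm{sv}\big(dF_x^{\mathbf s}(x)\big)\le r.$$

**Step 2: degenerate points lie near one hypersurface.** We claim that, outside an event of probability $2e^{-pN}$, the tuple $\mathbf s$ is tame and there is $g\in H^0(A^m)$ with
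$$\sup|g|=1,\qquad |g|\le e^{-p}\ \text{ at every degenerate point}. \tag{9}$$
The constants in this step do not depend on $\kappa$.

Choose a maximal $r$-separated subset of each piece of $\Omega'$. Their union $\mathcal N$ has at most $Cr^{-2n}$ points. For $y\in\mathcal N$, let $\mathcal A_y$ be the event
$$|F_y^{\mathbf s}(y)|\le Q^2r,\qquad\|dF_y^{\mathbf s}(y)\|\le Q,\qquad\mathrm{sv}\big(dF_y^{\mathbf s}(y)\big)\le Q^2r.$$
If $\mathbf s$ is tame and $x$ is degenerate, then by (8) $\mathcal A_y$ holds for a net point $y$ of the same piece with $|x-y|\le r$.

The set of 1-jets that defines $\mathcal A_y$ has Lebesgue measure at most $Q^Cr^{2n+2}$. Indeed, the value lies in a ball of radius $Q^2r$ in $\mathbb C^n$, and some column of the derivative is within $\sqrt n\,Q^2r$ of the span of the other columns.

Call a sequence $y_1,\dots,y_l\in\mathcal N$ *free* if for each $i$ there is $g_i\in H^0(A^m)$ with
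$$\sup|g_i|=1,\qquad g_i(y_1)=\dots=g_i(y_{i-1})=0,\qquad|g_i(y_i)|\ge e^{-p}/2.$$
This is a deterministic condition. Fix a free sequence and an index $i$. Take $t$ from Lemma 2 at the point $y_i$, with $2m+1$ in place of $m$. For $\zeta\in H^0(A)$, the section $tg_i^2\zeta\in H_p$ has norm at most $\sup|\zeta|$, and its 1-jets at $y_1,\dots,y_{i-1}$ vanish.

Write its normalized local representative at $y_i$ as $G\zeta$. Since $m\psi(y_i)>-p$, we have $|G(y_i)|\ge e^{-Cp}$. Because $A$ is very ample, any 1-jet at $y_i$ is realized by some $\zeta$ of comparable norm. Taking the jet $(1,0)$ and using (8) gives $|dG(y_i)|\le CQ$.

Consequently the map $s\mapsto j^1F^s_{y_i}(y_i)$, restricted to sections whose earlier jets vanish, has a right inverse of norm at most $e^{Cp}$. By (6) this also holds for each norm $\|\cdot\|_j$. So, conditionally on the earlier jets, the jet of $F_{y_i}^{\mathbf s}$ at $y_i$ is Gaussian with covariance at least $e^{-Cp}\,\mathrm{Id}$. Its density is therefore at most $e^{Cp}$, and the conditional probability of $\mathcal A_{y_i}$ is at most $Q^Cr^{2n+2}$.

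The probability that some free sequence of length $N$ satisfies all its events $\mathcal A_{y_i}$ is thus at most
$$\big(Cr^{-2n}\cdot Q^Cr^{2n+2}\big)^N\le e^{-pN},$$
once $\kappa$ is large.

Suppose there is no such sequence and $\mathbf s$ is tame. Take a longest free sequence whose events all hold; it may be empty. Its length is less than $N$, so some $g$ with $\sup|g|=1$ vanishes on it. By maximality, $|g(y)|<e^{-p}/2$ whenever $\mathcal A_y$ holds. By Cauchy's estimates $|g|$ is $e^{Cm}$-Lipschitz, so (9) follows for $\kappa$ large.

We now fix $\kappa$, and hence $a'$. Fix a tame $\mathbf s$ satisfying (3) and (9), and put
$$\mathcal G=\Omega'\cap\{|g|>e^{-p}\},\qquad \widetilde S=\theta_{v_1}\wedge\dots\wedge\theta_{v_n}\ \text{ on }\Omega_b.$$

**Step 3: $\mathcal G$ carries almost all of $\widetilde S$.** Let $V=P(0)$. By (7) and Lemma 1, $v_j\le V+C$ everywhere and $v_j\ge V-C_1$ on $\Omega'$. So $\hat v_j=\max(v_j,V-C_1)$ equals $v_j$ on the open set $\Omega'$, and $|\hat v_j-V|\le C$. By (F1), the measure $\widehat S=\langle\theta_{\hat v_1}\wedge\dots\wedge\theta_{\hat v_n}\rangle$ has mass $\mathsf V$.

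Let $w\in\mathrm{PSH}(\omega)$ be bounded, with $\sup w=0$. Let $R$ be a non-pluripolar product of $n-1$ of the currents $\theta_{\hat v_i},\theta_V$. By (F1),
$$\int(-w)(\theta_{\hat v_j}-\theta_V)\wedge R=\int(V-\hat v_j)\,dd^cw\wedge R\le C\int(2\omega+dd^cw)\wedge R\le C.$$
Replace the factors of $\widehat S$ one at a time, and use $\langle\theta_V^n\rangle\le C\omega^n$ from (F2). This gives $\int(-w)\widehat S\le C$. By truncation, the bound holds for unbounded $w$ too.

Apply it to $m^{-1}\log|g|$ and to a normalized multiple of $\psi$. Markov's inequality gives $\widehat S(M\setminus\mathcal G)\le Cm/p$. Hence
$$\widetilde S(\mathcal G)\ge\mathsf V-Cm/p. \tag{10}$$

**Step 4: matching zeros.** Let $\mathbf t$ be tame, and let $x\in\mathcal G$ be a zero of $\mathbf s+\delta\mathbf t$. Put $F=F_x^{\mathbf s}$. Then $|F(x)|\le\delta Q\le r$. Since $x$ is not degenerate, $\mathrm{sv}(dF(x))>r$.

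By (8), on $B(x,r^2)$ the derivatives of both $F$ and $F+\delta F_x^{\mathbf t}$ are within $r/2$ of $dF(x)$. So $x$ is the only zero of $\mathbf s+\delta\mathbf t$ in this ball. Moreover, $z\mapsto z-dF(x)^{-1}F(z)$ is a contraction of $\overline B(x,r^3)$ into itself. Its fixed point $x'$ is a zero of $\mathbf s$ in $\Omega_b$. The map $x\mapsto x'$ is injective, because two points with the same image would be within $Cr^3<r^2$ of each other.

Let $0\le\phi\le1$ and $|d\phi|\le1$. Sum over these zeros and average over $\mathbf t$, using (3) and (4). Non-tame $\mathbf t$ contribute at most $Ce^{-p^{n+2}}$, so
$$p^{-n}\int_{\Omega_b}\phi\,[Z(\mathbf s)]\ge\int_{\mathcal G}\phi\,\widetilde S-Ce^{-p}.$$
Both $p^{-n}[Z(\mathbf s)]$ and $\widetilde S$ have mass at most $\mathsf V$. Apply the last inequality to $\phi$ and to $1-\phi$, and use (10). This gives the required two-sided estimate. ∎

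## 5. Proof of Theorem A and optimality

We prove, for bounded $h$, that
$$\mathbb P\big(\|S_p-S_{\rm eq}\|_K>C(m/p+\eta_p)\big)\le e^{-cm^{n+1}}. \tag{11}$$
Here $\eta_p\to0$ is deterministic, and $\eta_p=O(\log p/p)$ if $h$ is Hölder.

**The case $k=1$.** We have $\|S_p-S_{\rm eq}\|_M\le C\int|u_s-u|\,\omega^n$. For tame $s$,
$$|u_s-u|\le(u-u_s)+2(u_p-u)^++C\log p/p .$$
Lemma 1 and Proposition 3, applied to normalized volume, give (11).

**The case $k\ge2$.** By a partition of unity, we may assume that $K$ is a small closed ball about a point $x_0\in\Omega_b$. The sections $s_1,\dots,s_k$ use the original norm. We first show that, outside an event of probability $Cpe^{-pN}$,
$$\|S_p-\theta_{v_1}\wedge\dots\wedge\theta_{v_k}\|_K\le Cm/p. \tag{12}$$
For $k=n$ this is Proposition 4. For $k<n$ we add auxiliary sections.

Write $p=ql+p'$ with $p_0\le p'<p_0+q$. For each such $p'$ fix $f_{p'}\in H_{p'}$ with $f_{p'}(x_0)\ne0$. For a basis $\zeta$ of $H^0(A)$, consider the Gaussian section
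$$f_{p'}\,b^l\sum_{|\beta|=l}\binom l\beta^{1/2}\xi_\beta\zeta^\beta+e^{-Rp}s' ,$$
where the scalars $\xi_\beta$ and the section $s'\in H_p$ are independent standard Gaussians. Its covariance lies between $e^{-2Rp}$ and $e^{Cp}$. So it is the standard Gaussian of a norm satisfying (6).

The first summand has variance $|f_{p'}b^l|^2(\sum|\zeta_i|^2)^l$. If $R$ is a large constant, Cauchy's estimates show that near $x_0$ the expected zero current of the sum is $l\omega_\zeta+O(e^{-p})$ in $C^1$. Here $\omega_\zeta$ is the Fubini–Study form of $\zeta$.

As $\zeta$ varies, $\omega_\zeta(x_0)$ runs through all positive $(1,1)$-forms at $x_0$. Choose finitely many $(n-k)$-tuples $J$ of bases whose products of Fubini–Study forms are a basis of $\Lambda^{n-k,n-k}$ at $x_0$. Let $\Theta_{J,p}$ be the product of the corresponding expected zero currents, each divided by $p$. These forms converge in $C^1$ to a frame near $x_0$. So, for $K$ small, every test form supported in $K$ can be written as
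$$\phi=\sum_J\phi_J\Theta_{J,p},\qquad\|\phi_J\|_{C^1}\le C\|\phi\|_{C^1}.$$

For each $J$, apply Proposition 4 with these auxiliary sections as $s_{k+1},\dots,s_n$, and with the same $\delta$. Almost surely $\Delta\le2\mathsf V$. By Markov's inequality, outside an event of probability $2pe^{-pN}$, the conditional probability of the exceptional event given $s_1,\dots,s_k$ is at most $1/p$. In that case $\mathbb E(\Delta\mid s_1,\dots,s_k)\le Cm/p$.

Since $s_j+\delta t_j$ has the law of a multiple of $s_j$, the functions $\mathbb Ev_j$ and $\mathbb Eu_{s_j}$ differ by a constant. By (4), the conditional expectation of the signed measure in Proposition 4 is therefore
$$(S_p-\theta_{v_1}\wedge\dots\wedge\theta_{v_k})\wedge\Theta_{J,p}.$$
Testing against $\phi_J$ and summing over $J$ proves (12).

Next put $R_j=\theta_{v_1}\wedge\dots\wedge\theta_{v_{j-1}}\wedge\theta_u^{k-j}$ and $\nu_j=\mathbf 1_KR_j\wedge\omega^{n-k+1}$. Telescoping gives
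$$\|\theta_{v_1}\wedge\dots\wedge\theta_{v_k}-\theta_u^k\|_K\le C\sum_{j=1}^k\int|v_j-u|\,d\nu_j. \tag{13}$$
The measure $\nu_j$ depends only on $s_1,\dots,s_{j-1}$. If these are tame, its potentials are uniformly bounded near $K$, by (7) and Lemma 1. By (F4), $\nu_j+\omega^n$ has bounded mass, and its normalization satisfies the hypothesis of Proposition 3 with a uniform $\Gamma$. By (F4) and Lemma 1,
$$\int(u_p-u)^+\,d(\nu_j+\omega^n)\le\eta_p$$
for a deterministic sequence $\eta_p$ as in (11). Finally, for tame $s_j$, (7) gives
$$|v_j-u|\le(u-u_{s_j})+2(u_p-u)^++C\log p/p.$$
Apply Proposition 3 to $s_j$, conditionally on the earlier sections. The right side of (13) is then at most $C(m/p+\eta_p)$, outside an event of probability $Ce^{-mN}$. Together with (12), this proves (11).

**Proof of (a).** Take $m=\lceil C_2\lambda\rceil$ in (11), with $C_2$ large. If $m>p/(6q)$, the assertion is trivial for large $C$, since the currents have bounded mass.

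**Proof of (b).** Take $m=\lfloor\varepsilon p\rfloor$ with $\varepsilon$ small. This settles $k=1$. For $k\ge2$, $S_{\rm eq}$ has no mass outside $\Omega$, and by (3) the mass of $S_p$ is at most that of $S_{\rm eq}$. Choose a cutoff function $\chi\in C_c^\infty(\Omega)$ such that $(1-\chi)S_{\rm eq}$ has small mass. If $\|S_p-S_{\rm eq}\|_{\operatorname{supp}\chi}$ is small, then $(1-\chi)S_p$ also has small mass, and so $S_p\in\mathcal U$. Almost sure convergence follows from the Borel–Cantelli lemma. ∎

**Proof of Corollary B.** The upper bound follows from (b). For the lower bound, choose $f_{p'}$, $b$ and $\zeta_0\in H^0(A)$ nonvanishing on $\overline U$. Normalizing $f_{p'}(b\zeta_0)^l$ gives a unit vector $f\in H_p$ with $|f|\ge e^{-Cp}$ on $U$. Since $\sup|s|\le e^{Cp}\|s\|$, all sections in a ball of radius $e^{-C'p}$ about $[f]\in\mathbb PH_p$ are zero-free on $U$. This ball has probability at least $e^{-C''pd_p}$. ∎

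**Sharpness at intermediate scales.** Take $\mathcal O(1)\to\mathbb P^n$, the Fubini–Study volume, and the Lipschitz metric with weight $\log\max(1,|z_1|,\dots,|z_n|)$. Then $T_{\rm eq}=0$ on the unit polydisc. The monomials are orthogonal, with $cp^{-n/2}\le\|z^\beta\|\le C$. Write $s=\sum\xi_\beta z^\beta/\|z^\beta\|$.

For $C_3\log p\le m\le p/3$, require that:

- the coefficient $\xi_\beta$ of $z_1^m$ has modulus in $[1,2]$;
- $|\xi_\beta|\le e^{-2m}$ for all other $|\beta|\le3m$;
- $|\xi_\beta|\le p$ for $|\beta|>3m$.

This event has probability at least $e^{-Cm^{n+1}}$. If $C_3$ is large, the term in $z_1^m$ dominates the rest on $\{|z_1|=\frac12,\ |z_j|\le\frac12\}$. By Rouché's theorem, each corresponding $z_1$-disc contains $m$ zeros. Hence $\|S_p-T_{\rm eq}\|_M\ge cm/p$ on this event.

## 6. The large deviation principle

Assume that $h$ is continuous. Let $\mathbb B_p$ be the unit ball of $H_p$, and normalize Lebesgue measure by $\operatorname{Leb}\mathbb B_p=1$. The law of the zeros is unchanged if $s$ is uniform in $\mathbb B_p$. For continuous $g$, put
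$$\mathcal B_p(g)=\{s\in H_p:u_s\le g\}.$$

The function $f=\min(\varphi-\ell,\sup u)$ is continuous. For $\theta$-psh $v$, the conditions $v+\ell\le\varphi$, $v\le u$ and $v\le f$ are equivalent. Thus $Pf=u$ and $\sup(v_T-f)=0$. By Lemma 1,
$$C^{-1}\mathcal B_p(f)\subset\mathbb B_p\subset\mathcal B_p(f+o(1)). \tag{14}$$

The next lemma is the Berman–Boucksom volume formula [BB] for the real divisor $L-D$. We follow their proof; compare also [DX].

**Lemma 5.** *For continuous $g$, $\ p^{-n-1}\log\operatorname{Leb}\mathcal B_p(g)\to\frac2{n!}\mathcal E(Pg)$.*

*Proof.* By (14) the formula holds for $g=f$. So it suffices to prove it for ratios of two volumes. By uniform approximation we may take both weights smooth.

Put $\hat s=s/\prod s_{D_j}^{\lceil p\tau_j\rceil}$. This is a holomorphic section of a bundle whose local weights are $p\rho+O(1)$ in $C^\infty$, where $dd^c\rho=\theta$. We have
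$$|\hat s|\prod|s_{D_j}|\le e^{pu_s}\le|\hat s| .$$
Apply (2) with $r=1/p$, for the densities $1$ and $\prod|s_{D_j}|^2$. It shows that the norms
$$\sup e^{p(u_s-g)}\qquad\text{and}\qquad N_g(s)=\Big(\int|\hat s|^2e^{-2pg}\omega^n\Big)^{1/2}$$
agree up to factors $p^C$.

Let $B_{p,g}=\sup_{N_g(s)=1}|\hat s|^2e^{-2pg}$ be the Bergman function. The submean inequality at scale $p^{-1/2}$ gives $B_{p,g}\le Cp^n$. At points outside $\bigcup D_j$ where $Pg<g$, the norm comparison gives $B_{p,g}\to0$.

At a point where $Pg=g$, we have $\theta_g\ge0$. Choose coordinates and a frame in which $\rho+g=\sum\lambda_i|z_i|^2+O(|z|^3)$. Apply the submean inequality with weight $e^{-2p\sum\lambda_i|z_i|^2}$ on the ball of radius $R/\sqrt p$. Let $p\to\infty$ and then $R\to\infty$. Altogether we obtain, almost everywhere,
$$\limsup n!\,p^{-n}B_{p,g}\,\omega^n\le\mathbf 1_{\{Pg=g\}}\theta_g^n=\langle\theta_{Pg}^n\rangle .$$

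On the other hand, $\int B_{p,g}\,\omega^n=d_p$ and $\liminf n!\,p^{-n}d_p\ge\mathsf V$. For the latter, take a rational divisor $D'\ge D$ close to $D$, with $q'D'$ integral. Write $p=q'l+p'$ with $p_0\le p'<p_0+q'$. Multiplication by a nonzero element of $H_{p'}$ embeds $H^0(lq'(L-D'))$ in $H_p$. The volume of a big divisor is a limit and is continuous in the divisor [La, 11.4.7 and 2.2.44], which gives the bound.

These facts imply $n!\,p^{-n}B_{p,g}\,\omega^n\to\langle\theta_{Pg}^n\rangle$ in total variation. Along a segment $g_t$ of smooth weights, differentiating the Gram determinant gives
$$\frac d{dt}\log\operatorname{Leb}\{N_{g_t}\le1\}=2p\int\dot g_t\,B_{p,g_t}\,\omega^n .$$
Integrate in $t$, and use dominated convergence and (F3). ∎

**Proof of Theorem C.** By Hartogs' lemma, $v\mapsto\sup(v-g)$ is continuous on $\mathrm{PSH}(\theta)$ for every continuous $g$. Hence $T\mapsto v_T$ is continuous. By (F3), $I$ is lower semicontinuous, nonnegative, and zero only at $T_{\rm eq}$. Note also that if continuous functions $g_i$ decrease to $v\in\mathrm{PSH}(\theta)$, then $Pg_i\downarrow v$ and $\mathcal E(Pg_i)\to\mathcal E(v)$.

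*Upper bound.* Let $T\in\mathcal T$ and let $g>v_T$ be continuous. Then $\mathcal U=\{T':v_{T'}<g\}$ is a neighbourhood of $T$. If $s\in\mathbb B_p$ and $p^{-1}[s=0]\in\mathcal U$, then $u_s\le g+o(1)$ by (14). Lemma 5 gives
$$\limsup p^{-n-1}\log\mathbb P\big(p^{-1}[s=0]\in\mathcal U\big)\le\tfrac2{n!}\mathcal E(Pg).$$
The right side tends to $-I(T)$ as $g\downarrow v_T$. Covering a closed set by finitely many such neighbourhoods gives the upper bound.

*Lower bound.* Let $\mathcal U$ be open and $T\in\mathcal U$. Choose a continuous $g$ with $v_T\le g\le f$ and $\theta_{Pg}+[D]\in\mathcal U$. The set
$$\mathcal K=\{w\in\mathrm{PSH}(\theta):-1\le\sup(w-g)\le0,\ \theta_w+[D]\notin\mathcal U\}$$
is compact. Each $w\in\mathcal K$ satisfies $w\le Pg$ and $w\ne Pg$, so $\mathcal E(w)<\mathcal E(Pg)$. Therefore $\mathcal K$ is covered by finitely many open sets $\{w<g_i\}$, with $g_i$ continuous and $\mathcal E(Pg_i)<\mathcal E(Pg)$.

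A section of $\mathcal B_p(g)$ whose normalized divisor is not in $\mathcal U$ thus lies in $\mathcal B_p(g-1)\cup\bigcup_i\mathcal B_p(g_i)$. By Lemma 5, such sections form an exponentially small fraction of $\mathcal B_p(g)$. Since $C^{-1}\mathcal B_p(g)\subset\mathbb B_p$,
$$\mathbb P\big(p^{-1}[s=0]\in\mathcal U\big)\ge\tfrac12C^{-2d_p}\operatorname{Leb}\mathcal B_p(g).$$
Lemma 5 and $\mathcal E(Pg)\ge\mathcal E(v_T)$ give the lower bound. ∎

## 7. Exact hole probabilities

We prove Theorem D. The set $\{T:T|_U=0\}$ is closed, so Theorem C gives the upper bound. The lower bound requires constructing sections with no zeros in $U$.

Here $\ell=0$, and we may choose $h_0$ so that $\theta$ is Kähler. Put $K=\overline U$ and $\psi_0=q^{-1}\log|s_0|$. Then $\theta_{\psi_0}=0$ on $Y$.

**Step 1: a barrier.** For every open neighbourhood $U_1$ of $K$, there are a continuous function $w$ and $c>0$ with
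$$\theta_w\ge c\theta,\qquad w<\psi_0\text{ on }K,\qquad w>\psi_0\text{ off }U_1. \tag{15}$$
Indeed, regular functions on the affine manifold $Y$ are dense in $\mathcal O(Y)$. So each $x\in Y\setminus K$ admits a section $s$ of a power of $L$ with $u_s<\psi_0$ on $K$ and $u_s(x)>\psi_0(x)$. For $x\notin Y$, a small multiple of a section not vanishing at $x$ does the same. Take the maximum of finitely many such $u_s$ and a very negative constant, and multiply it by $1-c$.

In particular, the bounded potential $\max(w,\psi_0)$ shows that the minimum in Theorem D is finite. Let $v=v_T$ for a minimizer $T$, and fix a small $\varepsilon>0$.

**Step 2: enlarging the hole.** We construct a continuous $\theta$-psh function $v'$ with
$$\theta_{v'}=0\text{ near }K,\qquad v-C\varepsilon\le v'\le\varphi+C\varepsilon, \tag{16}$$
where $C$ does not depend on $\varepsilon$. We use the gluing method of Błocki and Kołodziej [BK].

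Since $v$ has finite energy in a Kähler class, its Lelong numbers vanish [GZ]. In a chart with $\theta=dd^c\rho$, let $G(x,r)$ and $\bar G(x,r)$ be the supremum and the mean of $\rho+v$ on $B(x,r)$.

The function $G$ is continuous in $x$ and convex in $\log r$. So the quotients $(G(x,r_0)-G(x,r))/\log(r_0/r)$ decrease to $0$ as $r\downarrow0$, locally uniformly by Dini's theorem. By convexity, $G(x,\Lambda r)-G(x,r)\to0$ locally uniformly for each $\Lambda>1$. The submean inequality on the ball of radius $2r$ about a maximum point gives
$$0\le G(x,3r)-\bar G(x,r)\le4^n\big(G(x,3r)-G(x,r)\big).$$
It follows that, locally uniformly for $|y-x|\le\Lambda r$,
$$\bar G(y,r)-\rho(x)-\sup_{d(z,x)\le r}v(z)\longrightarrow0. \tag{17}$$

Fix a small neighbourhood $U_1$ of $K$. Cover $X$ by finitely many open sets $O_i'\Subset O_i$, each $O_i$ relatively compact in a chart. Arrange that $O_0$ lies in the given chart, that $\overline U_1\subset O'_0$, and that $\overline O_i\cap\overline U_1=\emptyset$ for $i\ne0$. We may assume $B(0,2/\Lambda)\subset U$. Define
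$$v_{0,r}(z)=\bar G_0((1-\Lambda r)z,r)-\rho_0(z),\qquad v_{i,r}(z)=\bar G_i(z,r)-\rho_i(z)\quad(i\ne0).$$
These functions are continuous and $\theta$-psh. Since $U$ is convex and $\theta_v|_U=0$, we have $\theta_{v_{0,r}}=0$ near $K$.

Choose $\chi_i\in C_c^\infty(O_i,[0,1])$ equal to $1$ on $O_i'$, and put
$$v_r(x)=\max_{i:\,x\in O_i}\big(v_{i,r}(x)+\varepsilon\chi_i(x)\big).$$
By (17), for small $r$ the $i$-th term does not contribute near $\partial O_i$. So $v_r$ is continuous and $\theta_{v_r}\ge-C_0\varepsilon\theta$. Also $v_r=v_{0,r}+\varepsilon$ near $\overline U_1$, and $v-\varepsilon\le v_r\le\varphi+2\varepsilon$. With $w,c$ from (15) and $t=C_0\varepsilon/c$, the function
$$v'=(1-t)v_r+t\max(w,\psi_0)$$
is $\theta$-psh and satisfies (16).

**Step 3: a large set of zero-free sections.** We use a $\bar\partial$ construction in the spirit of Duval and Sibony [DuS]. Choose convex neighbourhoods $U_2\Subset U_3\Subset Y$ of $K$ with $\theta_{v'}=0$ on $U_3$. Let $w'$ satisfy (15) for $U_2$. Choose $t'>0$ so small that
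$$g_1=(1-t')v'+t'w'\ \text{ on }X,\qquad g_2=(1-t')v'+t'\psi_0\ \text{ on }U_3$$
are within $\varepsilon$ of $v'$. Since $\theta_{g_2}=0$ on the convex set $U_3$, we have $g_2=\log|\sigma|$ for a nowhere vanishing holomorphic section $\sigma$ of $L|_{U_3}$.

Take $\chi\in C_c^\infty(U_3)$ equal to $1$ on $U_2$. On the support of $\bar\partial\chi$ we have $g_2\le g_1-c'$ for some $c'>0$. Since $\theta_{g_1}$ is a Kähler current, Hörmander's theorem gives, for large $p$, a solution of $\bar\partial\beta_p=\sigma^p\bar\partial\chi$ with
$$\int|\beta_p|^2e^{-2pg_1}\omega^n\le e^{-c'p}.$$
The section $\beta_p$ is holomorphic on $U_2$ and $g_1$ is continuous. The submean inequality therefore gives $|\beta_p|\le e^{pg_1}$ on $K$ for large $p$. Also $g_1<g_2$ on $K$, so $|\sigma^p|>2e^{pg_1}$ there.

Thus every section in the translate $\chi\sigma^p-\beta_p+\mathcal B_p(g_1)$ is zero-free on $K$. By (16), each has norm at most $e^{C\varepsilon p}$. Scaling this translate into $\mathbb B_p$ gives
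$$\mathbb P(s\text{ has no zero in }U)\ge e^{-2C\varepsilon pd_p}\operatorname{Leb}\mathcal B_p(g_1).$$
Since $Pg_1=g_1\ge v-C\varepsilon$, Lemma 5 shows that the lower limit in Theorem D is at least $-I(T)-C\varepsilon$. Let $\varepsilon\to0$. ∎

Finally we check the hypothesis for small balls in a chart $z$ centred at $x_0\in Y$. Embed $Y$ properly in some $\mathbb C^d$ by a map $\iota$ with $\iota(x_0)=0$. For large $C$, take $2\log|\iota|+C$, and replace it inside the chart by its maximum with $\log|z|$. The result is a psh exhaustion of $Y$ whose low sublevel sets are the small coordinate balls. These are therefore holomorphically convex.
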